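\documentclass[epjST]{svjour}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hn}{\hat{n}}
\newcommand{\hb}{\hat{b}}
\newcommand{\Jx}{\hat{J}_x}
\newcommand{\Jy}{\hat{J}_y}
\newcommand{\Jz}{\hat{J}_z}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{The complete decay of coherence in a Bose-Hubbard dimer under erratic or noisy driving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We determine how a randomly driven two-mode condensate of $N$ bosons, prepared at
the hyperbolic point, loses its one-particle coherence beyond the Gaussian
squeezing stage. For any driving intensity we prove that a single realization
loses its coherence abruptly, at a random time of order $\ln N$, and that the
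noise-averaged decay converges to an error function. For strong noise we derive a
closed formula with an error bound that holds at all times. The quantum Zeno
lifetime is asymptotically twice that extrapolated from the Gaussian theory.
}

\maketitle

\section{Introduction}
\label{sec:intro}

A condensate of $N$ bosons that occupy two coupled modes is equivalent to a spin
$j=N/2$. With hopping $K>0$, interaction $U>0$, and a modulation $f(t)$ of the
hopping, its Bose-Hubbard Hamiltonian (BHH) is
\begin{equation}\label{BHH}
H=-[K-f(t)]\Jx+U\Jz^2 .
\end{equation}
We use the parameters
\begin{equation}
u=NU/K,\qquad w=NU/2,\qquad \Delta=w-K ,
\end{equation}
which stay fixed when $N$ is increased. The preparation is the coherent state
with $\Jx=-j$, located at the point $(x,y,z)=(-1,0,0)$ of the spherical phase
space. For $u>1$ this point is hyperbolic, with squeezing rate $w_J=K\sqrt{u-1}$,
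and without driving mean-field theory fails after a time of order $\ln N$
\cite{VA}.

The number of bosons that have left the initial orbital is $\hn=\Jx+j$. In the
Holstein-Primakoff representation $\hn=\hb^\dag\hb$, and up to a $c$-number
\begin{equation}\label{HP}
H=(\Delta+f)\hn-\frac{w}{N}\hn^2
+\frac{w}{2}\Big[\hb^{\dag2}q(\hn)+q(\hn)\hb^2\Big],
\end{equation}
with $q(n)=\sqrt{(N-n)(N-n-1)}/N$. The preparation is the vacuum $\ket{0}$, and
only even $n$ become populated. Hence $\avg{\Jy}=\avg{\Jz}=0$, and the
one-particle coherence, i.e.\ the length of the Bloch vector, equals
$|1-2\avg{\hn}/N|$.

Noise in $f(t)$ slows down the loss of coherence. Khodorkovsky, Kurizki and Vardi
found the initial rate of this quantum Zeno decay \cite{KKV}. Khripkov, Vardi and
Cohen extended the description to longer times, and pointed out that individual
realizations of $f(t)$ have log-wide statistics \cite{KVC1,KVC2}. The most
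complete theory known to us is that of Shapira and Cohen \cite{SC}, who found the
exact drift and diffusion of the logarithmic stretching, and its low moments, for
the linearized flow with $\Delta=0$ and any noise intensity. All these analytic
results assume that the wavepacket is small compared with the sphere, so they end
before an appreciable part of the coherence is lost. Theorems on long-time
quantum-classical correspondence for master equations, see \cite{Smith} and
references therein, do not cover the later stage either. They assume a diffusion
that is elliptic or subelliptic everywhere, whereas here the noise vanishes at
the point of preparation. Below we treat the whole decay, for the full BHH.

\section{Driving scenarios}
\label{sec:driving}

We take $f(t)$ to be Gaussian white noise in the Stratonovich sense,
\begin{equation}
\EE[f(t)f(t')]=2D\,\delta(t-t'),\qquad D>0 ,
\end{equation}
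where $\EE$ and $\PP$ denote averages and probabilities over $f$. As in
\cite{KVC1,KVC2} there are two scenarios. In {\em erratic driving} a single
realization generates a pure state $\psi_t$, whose coherence $S_f(t)$ is a random
variable. In {\em noisy driving} the state is
$\rho=\EE\,\ket{\psi_t}\langle\psi_t|$. It obeys
\begin{equation}\label{master}
\dot\rho=-i[H_0,\rho]-D[\hn,[\hn,\rho]],
\end{equation}
where $H_0$ is the undriven BHH, and its coherence is denoted by $S(t)$. In a
frame that rotates about the $x$ axis by the angle $\int f\,dt$, the equations of
motion have continuous coefficients. Estimates for a single realization are
understood in this frame.

There are three results. In Sect.~\ref{sec:erratic} we show that $S_f$ falls from
one to zero within an $N$-independent time window, \Eq{res1}. In
Sect.~\ref{sec:noise} we obtain the large $N$ form of $S(t)$ for any $D$,
\Eq{res2}. In Sect.~\ref{sec:zeno} we obtain $S(t)$ for strong noise and finite
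$N$, Eqs.~(\ref{Sigma})--(\ref{res3}). None of the proofs requires $u>1$.

The letters $C,c$ denote positive constants that may change from line to line.
They never depend on $N$, on time, or on the realization. The letter $Z$ denotes
a standard normal variable.

\section{Erratic driving - Abrupt loss of coherence}
\label{sec:erratic}

The Gaussian theory \cite{KVC1,KVC2} gives
$S_f\approx\exp\{-(2/N)\sinh^2\Lambda\}$, where $\Lambda$ is the accumulated
squeezing parameter. To go beyond it we find the time at which the wavepacket
becomes macroscopic, control the quantum state up to that time, and then show
that the nonlinear flow spreads it over the sphere.

\subsection{The escape time}

Let $H_2=(\Delta+f)\hn+(w/2)(\hb^{\dag2}+\hb^2)$, and write
$\hb=\hat R_1+i\hat R_2$. Under $H_2$ the vector $\hat R=(\hat R_1,\hat R_2)$
evolves from time $s$ to time $t$ by a real matrix $M_{t,s}$ of unit determinant.
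We set $M_t=M_{t,0}$ and define
\begin{equation}
\Lambda_t=\ln\|M_t\|,\qquad \tau(L)=\inf\{t:\Lambda_t\ge L\},\qquad
\tau_N=\tau(\tfrac12\ln N).
\end{equation}
In polar coordinates $b=re^{-i(\phi+\pi/4)}$ the linear flow is
\begin{equation}\label{polar}
\dot\phi=\Delta-w\sin2\phi+f(t),\qquad \frac{d}{dt}\ln r=w\cos2\phi .
\end{equation}
In particular $\ln\|M_{t,s}\|$ changes at a rate at most $w$ in either argument.

We first recall the standard analysis of such flows \cite{Khas,SC}. The angle is
an ergodic diffusion with generator
$\mathcal{G}=D\partial_\phi^2+(\Delta-w\sin2\phi)\partial_\phi$ and a smooth
positive stationary density $\varrho$. The moments
$X_k=\int e^{2ik\phi}\varrho\,d\phi$ obey
$w(X_{k-1}-X_{k+1})=(4Dk-2i\Delta)X_k$ for $k\ge1$. The bounded solution of this
recursion is a modified Bessel function. The mean stretching rate
$\lambda=w\,{\rm Re}X_1$ is therefore
\begin{equation}\label{lambda}
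\lambda=w\,{\rm Re}\,\frac{I_{1-i\Delta/2D}(w/2D)}{I_{-i\Delta/2D}(w/2D)} .
\end{equation}
For $\Delta=0$ this is the rate found in \cite{SC}; see \cite{CLTT} for general
formulas of this type. Integrating
$\int\varrho\,\mathcal{G}\ln\varrho\,d\phi=0$ by parts gives
$2\lambda=D\int\varrho'^2/\varrho\,d\phi$ (compare \cite{BBP}). Since $\varrho$
is not constant, $\lambda>0$. Let $\chi$ be a periodic solution of
$\mathcal{G}\chi=\lambda-w\cos2\phi$, and define
\begin{equation}\label{sigma}
\sigma^2=2D\int\chi'(\phi)^2\varrho(\phi)\,d\phi>0 .
\end{equation}
For a stopping time $s$ and a unit vector $e$ that is known at time $s$, It\^o's
formula for $\ln r+\chi(\phi)$ gives
\begin{equation}\label{mart}
\ln|M_{t,s}e|=\lambda(t-s)+\mathcal{N}_t+O(1),
\end{equation}
where $\mathcal{N}$ is a martingale with quadratic variation
$2D\int_s^t\chi'^2dt\le C(t-s)$.

We need three consequences. First, take $e$ along the major axis of the ellipse
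into which $M_s$ maps the unit disk. Then
$\Lambda_t-\Lambda_s\ge\ln|M_{t,s}e|$, and optional stopping gives
\begin{equation}\label{wald}
\EE[\tau(L)-\tau(L')]\le(L-L'+C)/\lambda,\qquad 0\le L'\le L .
\end{equation}

Second, take $s=0$ and an independent, uniformly distributed $e$. Then
$\ln|M_{\tau(L)}e|-L$ is bounded in probability. By ergodicity the quadratic
variation grows as $\sigma^2t$, so $\tau(L)/L\to1/\lambda$ in probability, and
the martingale central limit theorem applied to \Eq{mart} gives convergence in
distribution,
\begin{equation}\label{clt}
\frac{\tau_N-t_N}{d_N}\to Z,\qquad
t_N=\frac{\ln N}{2\lambda},\qquad d_N^2=\frac{\sigma^2\ln N}{2\lambda^3}.
\end{equation}

Third, the stretching is regular when it is viewed backwards from $\tau=\tau(L)$.
Call a realization {\em good} if for all $0\le s\le t\le\tau$
\begin{equation}\label{good}
\big|\Lambda_t-\Lambda_s-\lambda(t-s)\big|,\quad
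\big|\ln\|M_{t,s}\|-\lambda(t-s)\big|\ \le\ B+\frac{\lambda}{8}(\tau-s).
\end{equation}
We claim that this fails with probability at most $Ce^{-cB}$, uniformly in $L$.
Fix integers $k\ge0$ and $m\ge1$, and apply the exponential martingale inequality
to \Eq{mart}, for the two basis vectors and for the major axis. Given the history
up to $s=k$, the probability that one of the two deviations exceeds
$B+\lambda m/8$ for some $t\in[k,k+m]$ is at most $Ce^{-c(B+m)}$. For each
$k\le\tau$ we need only $m=\lfloor\tau\rfloor+1-k$, in which case
$\Lambda_k\ge L-wm$. The event $\{k\le\tau,\ \Lambda_k\ge L-wm\}$ is known at
time $k$, and by \Eq{wald} its probabilities, summed over $k$, are at most $Cm$.
The total failure probability is thus at most
$\sum_mCm\,e^{-c(B+m)}\le Ce^{-cB}$. Passing to non-integer $s$ changes $B$ by a
constant.

\subsection{The quantum state at the escape time}

The quartic terms in \Eq{HP} become large already at $n\sim\sqrt N$. Therefore we
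cannot rely on a norm approximation by a squeezed Gaussian, as in \cite{CR}. We
compare Heisenberg operators instead, and use a cutoff on the number of
excitations. Such cutoffs are familiar in mean-field theory \cite{RS}; here the
cutoff grows in time and is adapted to the realization.

Fix $B$ and $0<\delta<1/8$. Let $L=\ln(\delta\sqrt N)$ and $\tau=\tau(L)$, and
consider a good realization. Constants $C_B$ may depend on $B$ but not on
$\delta$. Define
\begin{equation}
n_s=N\delta\,e^{-\lambda(\tau-s)/2},\qquad 0\le s\le\tau .
\end{equation}
By \Eq{good}, $\lambda\tau\le\frac87(L+B)$, so $n_s\ge4$ once $L$ is large. Let
$\zeta$ be a smooth non-increasing function that equals $1$ on $[0,3]$ and $0$ on
$[4,\infty)$. On the full oscillator space define $\tilde H=H_2+V_s$, where $V_s$
is obtained from $H-H_2$ by multiplying the functions $n^2$ and $q(n)-1$ by
$\zeta(n/n_s)$. Since $V_s$ has finite rank, the propagator $\tilde U_t$ exists
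and keeps all moments of $\hn$ finite.

The commutator $[\hb,V_s]$ consists of three shifts in $n$, with matrix elements
at most $C(n_s/N)\sqrt{n+1}$. This follows from
$[\hb,g(\hn)]=[g(\hn+1)-g(\hn)]\hb$, because the truncated $q-1$ is $O(n_s/N)$
with increments $O(1/N)$, and the truncated $n^2/N$ has increments $O(n_s/N)$.
The Heisenberg equation reads
\begin{equation}\label{heis}
\tilde U_t^\dag\hat R\,\tilde U_t=M_t\hat R
+\int_0^tM_{t,s}\,\tilde U_s^\dag\, i[V_s,\hat R]\,\tilde U_s\,ds .
\end{equation}
Apply it to an oscillator coherent state $\ket{\alpha}$, and let
$m_t=\|(\hn+1)^{1/2}\tilde U_t\ket{\alpha}\|$. We have
$\hat R_1^2+\hat R_2^2=\hn+\frac12$, and by \Eq{good}
$\|M_{t,s}\|e^{\Lambda_s-\Lambda_t}\le e^{2B+\lambda(\tau-s)/4}$. Hence
\[
e^{-\Lambda_t}m_t\le Cm_0
+C_B\,\delta\int_0^te^{-\lambda(\tau-s)/4}\,e^{-\Lambda_s}m_s\,ds .
\]
Gronwall's inequality, followed by a second use of \Eq{heis}, gives
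\begin{equation}\label{lin}
m_t\le C_Be^{\Lambda_t}m_0,\qquad
\big\|(\tilde U_\tau^\dag\hat R\,\tilde U_\tau-M_\tau\hat R)\ket{\alpha}\big\|
\le C_B\,\delta\,e^Lm_0 .
\end{equation}

Next we remove the cutoff. Take $\alpha=0$, and let
$\tilde\psi_t=\tilde U_t\ket0$ and $\Pi_t=\zeta(2\hn/n_t)$. Since
$H\Pi_t=\tilde H\Pi_t$, the vector $\Pi_t\tilde\psi_t$ solves the true
Schr\"odinger equation with a source $([\Pi_t,\tilde H]+i\dot\Pi_t)\tilde\psi_t$.
The operator in the source annihilates states with $n<n_t$. Its norm is at most
$C$, because hopping amplitudes $O(n_t)$ multiply increments $O(1/n_t)$ of
$\Pi_t$. By Eqs.~(\ref{good}) and (\ref{lin}), the part of $\tilde\psi_t$ with
$n\ge n_t$ has norm at most
$m_t/\sqrt{n_t}\le C_B\sqrt\delta\,e^{-5\lambda(\tau-t)/8}$. Integration in time
gives $\|\psi_t-\tilde\psi_t\|\le C_B\sqrt\delta$ for $t\le\tau$. In particular
the probability of $n>\delta N$ in $\psi_t$ is at most $C_B\delta$, and
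\begin{equation}\label{before}
1-2\avg{\hn}_t/N\ \ge\ 1-C_B\,\delta\qquad\mbox{for all }t\le\tau .
\end{equation}

We also need the distribution of $\hn$ at time $\tau$. For
$\kappa\in\mathbb{R}^2$ put
$O=e^{-L}\kappa\cdot\tilde U_\tau^\dag\hat R\tilde U_\tau$ and
$O_0=e^{-L}\kappa\cdot M_\tau\hat R$. For $0\le a\le1$ the state $e^{iaO_0}\ket0$
is coherent, with $m_0\le1+|\kappa|$. By \Eq{lin},
\[
\|(e^{iO}-e^{iO_0})\ket0\|\le\int_0^1\|(O-O_0)e^{iaO_0}\ket0\|\,da
\le C_B\,\delta\,|\kappa|(1+|\kappa|).
\]
Moreover $\avg{0|e^{iO_0}|0}=\exp(-e^{-2L}|M_\tau^T\kappa|^2/8)$. Let
$\beta\in\mathbb{C}$ be distributed according to the oscillator Husimi function
of $\psi_\tau$. Its characteristic function is
$e^{-|\kappa|^2/8}\avg{e^{i\kappa\cdot\hat R}}$. The singular values of
$e^{-L}M_\tau$ are $1$ and $e^{-2L}$. L\'evy's continuity theorem, in coordinates
aligned with the major axis, shows that $e^{-2L}|\beta|^2$ converges in
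distribution to $Z^2/4$ as $\delta\to0$ and $L\to\infty$, uniformly over good
realizations.

Now let $Q_t$ be the Husimi probability distribution of $\psi_t$ on the sphere.
The laws of $|\beta|^2$ and of $x$ depend only on the probabilities of $n$. For
given $n$, the variable $|\beta|^2$ has a gamma distribution with mean and
variance $n+1$, while $(N+2)(1+x)/2$ has a scaled beta distribution with mean
$n+1$ and variance at most $n+1$. Consequently, in the same limit,
\begin{equation}\label{chi2}
(1+x)/(2\delta^2)\to Z^2/4\qquad\mbox{in distribution under }Q_\tau .
\end{equation}

\subsection{Spreading over the sphere}

Let $\varphi$ be the azimuth about the $z$ axis. In the $\Jz$ basis, the matrix
element $\rho_{mm'}$ enters the Husimi function with a factor proportional to
$(1+z)^{j+(m+m')/2}(1-z)^{j-(m+m')/2}e^{i(m-m')\varphi}$. Multiplication by
$m+m'$ therefore acts as $Nz+(1-z^2)\partial_z$. Apart from a rigid rotation
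about $x$ one obtains the known exact equation \cite{TWK}
\begin{equation}
\partial_tQ=-2wz\,\partial_\varphi Q
-\frac{2w}{N}(1-z^2)\partial_z\partial_\varphi Q .
\end{equation}
The rotation and the first term generate the mean-field flow $\Phi_{t,s}$. Its
first two derivatives are bounded by $Ce^{C|t-s|}$ for every realization. The
last term is $1/N$ times a product of two smooth vector fields on the sphere.

We apply this to two points that are driven by the same $f$, as is done in the
theory of mixing by random flows \cite{DKK}. Write $\xi$ for the pair of points,
and $Q^{(2)}=Q\otimes Q$. For a smooth function $g(\xi)$, differentiation of
$\int g\circ\Phi_{t,s}\,dQ^{(2)}_s$ with respect to $s$ gives
\begin{equation}\label{egorov}
\Big|\int g\,dQ^{(2)}_t-\int g\circ\Phi_{t,s}\,dQ^{(2)}_s\Big|
\le \frac{Ce^{C(t-s)}}{N}\,\|g\|_{C^2}.
\end{equation}
The coherence is a two-point average, since $\int x\,dQ=\avg{\Jx}/(j+1)$ implies
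\begin{equation}\label{S2}
S_f^2=(1+2/N)^2\int x_1x_2\,dQ^{(2)} .
\end{equation}

Let $\gamma$ be the azimuth about the $x$ axis, and let $\cM$ be the set of pairs
with $|x_1|,|x_2|<1$ and $(x_1,e^{2i\gamma_1})\ne(x_2,e^{2i\gamma_2})$. This open
set is invariant under the flow, which fixes the poles $x=\pm1$ and commutes with
the rotation $\gamma\to\gamma+\pi$. It is connected, because its complement is a
finite union of submanifolds of codimension two. The semigroup
$P_tg=\EE\,g\circ\Phi_{t,0}$ preserves the uniform probability measure $d\xi$. We
claim that for bounded $g$
\begin{equation}\label{mix}
P_tg\to\int g\,d\xi\quad(t\to\infty),
\qquad\mbox{uniformly on compact subsets of }\cM .
\end{equation}

We use H\"ormander's theorem \cite{Horm}: a diffusion with generator
$\mathcal{V}_0+D\mathcal{V}_1^2$ has a jointly smooth transition density
$k_t(\xi,\xi')$, provided that the vector field $\mathcal{V}_1$ and its iterated
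commutators with $\mathcal{V}_0$ and $\mathcal{V}_1$ span every tangent space.
Here the two fields have the Hamiltonians $wz^2-Kx$ and $x$. Thus we must examine
the ideal $\mathcal{I}$ that $x$ generates in the Lie algebra generated by $x$
and $z^2$ under Poisson brackets.

Bracketing $z^2$ once and twice with $x$ shows that $\mathcal{I}$ contains the
real and imaginary parts of $E=(y+iz)^2=(1-x^2)e^{2i\gamma}$. Since
$x^2=1-{\rm Re}E-2z^2$, it is closed under brackets with $x^2$, which act as
$\pm2x\partial_\gamma$. Also $\{E,xE\}=\pm2iE^2$. Hence $\mathcal{I}$ contains
${\rm Re}[p_1(x)E+p_2(x)E^2]$ for all complex polynomials $p_1,p_2$. The gradient
of such a function can be prescribed independently at the two points of any pair
in $\cM$. If $x_1\ne x_2$, take $p_2=0$ and choose the values of $p_1$ and $p_1'$
at $x_1$ and $x_2$. If $x_1=x_2$, use the linear independence of the two vectors
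$(e^{2i\gamma_k},e^{4i\gamma_k})$, $k=1,2$. The theorem therefore applies on
$\cM$.

To prove \Eq{mix}, assume $\int g\,d\xi=0$. By Scheff\'e's lemma
$\xi\mapsto k_1(\xi,\cdot)$ is continuous in $L^1$, so the functions $P_tg$ with
$t\ge1$ are locally equicontinuous. Let $g_*$ be a limit point as $t\to\infty$.
The norm $\|P_tg\|_2$ is non-increasing, hence $\|P_1g_*\|_2=\|g_*\|_2$, and so
$P_1(g_*^2)=(P_1g_*)^2$. This means that $P_1g_*(\xi)=g_*(\xi')$ whenever
$k_1(\xi,\xi')>0$. Thus $P_1g_*$ is locally constant. Since $\cM$ is connected
and the mean is zero, $P_1g_*=0$, and hence $g_*=0$.

We can now combine the pieces. Call a sequence of stopping times {\em regular} if
for every $\epsilon>0$ there is a compact subset of $\cM$ whose weight under
$\EE\,Q^{(2)}$, at these times, exceeds $1-\epsilon$ for all large $N$. The
sequence $\tau_N$ is regular, for the following reason. Choose $B$ so that bad
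realizations are improbable. The limit in \Eq{chi2} has no atoms. Hence for small
fixed $\delta$ and large $N$, nearly all the weight of $Q^{(2)}_\tau$ lies where
$1-|x_1|$, $1-|x_2|$ and $|x_1-x_2|$ exceed an $N$-independent positive number.
By \Eq{wald} there is an $N$-independent $T$ such that $\tau_N-\tau\le T$ with
high probability. During this time the flow reduces the distance to the
complement of $\cM$ by at most a factor $Ce^{CT}$. Regularity follows from
\Eq{egorov}, with a smooth cutoff function as $g$.

Choose $T_E=c\ln N$ such that the error in \Eq{egorov} is $O(N^{-1/2})$ for
durations up to $2T_E$. If $\tau'$ is regular, then the strong Markov property
and Eqs.~(\ref{egorov}) and (\ref{mix}) show that $\EE\,Q^{(2)}_{\tau'+T_E}$
converges weakly to the uniform measure, so $\tau'+T_E$ is regular too. By
induction $\tau_N+kT_E$ is regular for every fixed $k\ge0$.

Finally let $t'\in[T,A\ln N]$ be a delay that is known at time $\tau_N$, where
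$A$ is any constant. Put $\omega_T(\xi)=\sup_{t\ge T}|P_t(x_1x_2)|$. If $t'<T_E$
we propagate from $\tau_N$. Otherwise we propagate from the time $\tau_N+kT_E$
for which $t'-kT_E\in[T_E,2T_E)$. By \Eq{S2},
\[
\EE\,S_f^2(\tau_N+t')\le\EE\!\int\!\omega_T\,dQ^{(2)}_{\tau_N}
+\sum_{0\le k\le A/c}\EE\!\int\!\omega_{T_E}\,dQ^{(2)}_{\tau_N+kT_E}+o(1).
\]
By regularity and \Eq{mix}, the first term is small for large $T$, and the sum
vanishes as $N\to\infty$. Together with \Eq{before} this proves the first result.

{\em For every $\epsilon>0$ there is a $T$, independent of $N$, such that for
every $A$ and all sufficiently large $N$,}
\begin{equation}\label{res1}
\begin{aligned}
&\PP\big\{S_f(t)\ge1-\epsilon\ \mbox{ for all }t\le\tau_N-T\big\}\ge1-\epsilon,\\
&\EE\,S_f(\tau_N+t')\le\epsilon\qquad\mbox{for }T\le t'\le A\ln N .
\end{aligned}
\end{equation}
{\em The delay $t'$ may depend on the driving up to the time $\tau_N$.}

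The width $d_N$ in \Eq{clt} diverges, so
$\sup_t\PP\{|t-\tau_N|\le T\}\to0$. Choosing $t'=\max(T,t-\tau_N)$ we conclude
that
\begin{equation}\label{bern}
\sup_{t\le A\ln N}\EE\,\big|S_f(t)-\mathbf{1}\{t<\tau_N\}\big|\to0 .
\end{equation}
Thus the log-wide statistics of the early stage ends in a two-valued
distribution. At a given time a realization is, with probability close to one,
either almost fully coherent or almost fully dephased.

\section{Noisy driving - Error-function decay}
\label{sec:noise}

Averaging over realizations will give $S(t)$ for $t\le A\ln N$. For later times
we need a relaxation rate of \Eq{master} that is uniform in $N$. The noise damps
only the off-diagonal elements of $\rho$. We therefore use the modified-norm
method of Dolbeault, Mouhot and Schmeiser \cite{DMS}, which was adapted to master
equations in \cite{FLT}. From here on we set $w=1$ in the estimates, and the
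constants $C,c$ depend only on $u$.

Label the even states by $k=n/2=0,\dots,k_*$, where $k_*=\lfloor N/2\rfloor$.
Then $H_0$ is tridiagonal, with diagonal elements $\varepsilon_k$, and with
couplings $h_k=\frac12\sqrt{a_{2k}}$ between $k$ and $k+1$, where
\begin{equation}\label{rates}
a_n=(n+1)(n+2)(N-n)(N-n-1)/N^2 .
\end{equation}
The increments of $\varepsilon_k$ and of $h_k$ are bounded by $C$. Also
$h_{-1}=h_{k_*}=0$ and $h_k\ge c\min(k+1,k_*-k)$.

Let $\rho_\infty$ be the uniform mixture of the even states, let
$X=\rho-\rho_\infty$, and let $X'$ be the off-diagonal part of $X$. Define
$x_k=X_{kk}$, $y_k={\rm Im}X_{k+1,k}$ and $z_k={\rm Re}X_{k+1,k-1}$, with
out-of-range elements set to zero. \Eq{master} gives
\begin{align*}
\dot x_k&=2h_ky_k-2h_{k-1}y_{k-1},\\
\dot y_k&=h_k(x_{k+1}-x_k)-h_{k+1}z_{k+1}+h_{k-1}z_k
-(\varepsilon_{k+1}-\varepsilon_k){\rm Re}X_{k+1,k}-4Dy_k .
\end{align*}
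For $k<k_*$ put $v_k=-h_k^{-1}\sum_{l\le k}x_l=h_k^{-1}\sum_{l>k}x_l$. Then
$\dot v=-2y$. Hardy's inequality
$\sum_k[(k+1)^{-1}\sum_{l\le k}x_l]^2\le4\sum_kx_k^2$, applied from both ends,
gives $|v|\le C|x|$. Replace $h_{k\pm1}$ by $h_k+O(1)$ in the equation for $y_k$,
and sum by parts. With the Hilbert-Schmidt norm $\|\cdot\|_2$ we get
\begin{align*}
\frac{d}{dt}(v\cdot y)&\ge-2|y|^2+x\cdot(x-z)-C(1+D)|x|\,\|X'\|_2\\
&\ge\tfrac12|x|^2-C(1+D^2)\|X'\|_2^2 .
\end{align*}
On the other hand $\frac{d}{dt}\|X\|_2^2\le-8D\|X'\|_2^2$. Take
$\epsilon=cD/(1+D^2)$ with small $c$. Then $\|X\|_2^2-\epsilon\,v\cdot y$ lies
between $\frac12\|X\|_2^2$ and $\frac32\|X\|_2^2$, and its derivative is at most
$-\frac{\epsilon}{2}\|X\|_2^2$. The coherence of $\rho_\infty$ is at most $1/N$,
so
\begin{equation}\label{gap}
S(t)\le\frac1N+2\sqrt N\exp\Big(-\frac{cD}{1+D^2}\,t\Big).
\end{equation}

For large enough $A$ the right-hand side tends to zero uniformly in $t\ge A\ln N$.
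For $t\le A\ln N$ we use \Eq{bern}, which by \Eq{before} holds also for the
signed quantity $1-2\avg{\hn}/N$. It gives $S(t)=\PP\{\tau_N>t\}+o(1)$. With
\Eq{clt} we arrive at the second result.

{\em For any fixed $K,w,D>0$, and with $\lambda,\sigma$ from Eqs.~(\ref{lambda})
and (\ref{sigma}),}
\begin{equation}\label{res2}
\lim_{N\to\infty}\ \sup_{t\ge0}\left|S(t)-\frac12\,{\rm erfc}
\left(\frac{t-(\ln N)/(2\lambda)}{\sigma\sqrt{(\ln N)/\lambda^3}}\right)\right|=0 .
\end{equation}
The decay occupies a window that is short compared with the lifetime, as in the
cutoff phenomenon for Markov chains \cite{Diaconis}. The lifetime is set by the
typical stretching rate $\lambda$. It is not set by the growth rate of the mean
square spreading, on which the Gaussian formulas for $S(t)$ are based.

\section{Strong noise - Quantum Zeno effect at all times}
\label{sec:zeno}

For strong noise the result of \cite{KVC1,KVC2} is
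\begin{equation}\label{old}
S(t)\approx\exp\Big\{-\frac1N\big[e^{8D_wt}-1\big]\Big\},\qquad D_w=\frac{w^2}{8D},
\end{equation}
under the restriction $D_wt\ll\ln N$.\footnote{The expression for $D_w$ that is
printed in \cite{KVC1,KVC2} equals $\Delta^2/(8D)$. It agrees with $w^2/(8D)$ for
$u\gg1$. The derivation below shows that $w^2/(8D)$ is the correct rate for
general $u$.} We remove this restriction. We also want a formula that is more
informative at moderate $N$ than \Eq{res2}, whose large parameter is only
$\sqrt{\ln N}$. In this section $D\ge w=1$, and
\[
s=D_wt,\qquad \nu=n+\tfrac12,\qquad \mu=N+1-\nu,\qquad \ell=\min(\nu,\mu).
\]

\subsection{Reduction to a rate equation}

Strong dephasing is known to produce classical rate equations \cite{Poletti}. We
need an error bound that is uniform in $N$. For functions of even $n$ define
\begin{equation}\label{chain}
\cL g(n)=a_n[g(n+2)-g(n)]+a_{n-2}[g(n-2)-g(n)],
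\end{equation}
and let $g_s=e^{s\cL}g_0$ with $g_0=1-2n/N$. Each $\cL^kg_0$ is a polynomial in
$n/N$ with bounded coefficients, and $e^{s\cL}$ contracts the supremum norm.
Hence $\|\cL^kg_s\|_\infty\le C$ for $k\le3$.

Write $\nabla g(n)=g(n+2)-g(n)$. The current $a_n\nabla g$ vanishes at both ends
and has increments $\cL g$. Between the ends $a_n$ is of order $\ell^2$, so
$\ell|\nabla g|\le C\|\cL g\|_\infty$. The identity
$\cL g(n+2)=a_{n+2}\nabla^2g(n)+(\nabla a_n)\nabla g(n)$ and its first difference
then give
\begin{equation}\label{reg}
\ell^k|\nabla^kg|\le C\big(\|\cL g\|_\infty+\|\cL^2g\|_\infty\big),\qquad k=1,2,3 .
\end{equation}

Observables evolve with the generator $\mathcal{B}-D\mathcal{A}$, where
$\mathcal{B}=i[H_0,\cdot]$ and $\mathcal{A}=[\hn,[\hn,\cdot]]$. Regard $g_s$ as a
diagonal matrix, and set $G_1=\mathcal{A}^{-1}\mathcal{B}g_s$ and
$G_2=\mathcal{A}^{-1}(\mathcal{B}G_1)'$, where the prime again denotes the
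off-diagonal part. The diagonal of $\mathcal{B}G_1$ is $\frac18\cL g_s$.
Therefore
\[
(\mathcal{B}-D\mathcal{A}-\partial_t)\Big(g_s+\frac{G_1}{D}+\frac{G_2}{D^2}\Big)
=\frac{1}{D^2}\Big(\mathcal{B}G_2-\frac{\partial_sG_1}{8}
-\frac{\partial_sG_2}{8D}\Big).
\]
On the diagonals of a band matrix, $\mathcal{B}$ acts by terms of the form
$h\nabla$, and by multiplication with increments of $h$ and $\varepsilon$. We
have $h\le C\ell$, and $|\nabla^kh|,|\nabla^k\varepsilon|\le C\ell^{1-k}$ for
$k\ge1$. Each application of $\mathcal{B}$ thus uses one of the weighted
differences in \Eq{reg}. Applying \Eq{reg} to $g_s$ and to $\cL g_s$, we see that
$G_1$, $G_2$, their $s$ derivatives, and $\mathcal{B}G_2$ have operator norms at
most $C$. The evolution contracts the operator norm, so the accumulated error is
at most $C/D+Ct/D^2$. That is,
\begin{equation}\label{adiab}
\big|S(t)-|g_s(0)|\big|\le C(1+s)/D .
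\end{equation}

\subsection{Two solvable limits}

We approximate $g_s$ by matching a continuum solution with a discrete solution
near $n=0$. Both are averages over the log-normal variable
\begin{equation}
Y_s=\exp(4s+\sqrt{8s}\,Z).
\end{equation}
For smooth bounded functions of $\ln Y$ its Gaussian density gives
$\partial_s\EE\,g(Y_s)=\EE\,(\mathcal{D}g)(Y_s)$, with
$\mathcal{D}=4(Y\partial_Y)^2+4Y\partial_Y$, and also
$\EE\,g(Y_s)=\EE[Y_s^{-1}g(1/Y_s)]$.

The continuum version of \Eq{chain} is
\[
\cC=\frac{4}{(N+1)^2}\,\partial_\nu\,\nu^2\mu^2\,\partial_\nu
=4\vartheta^2+4\,\frac{1-v}{1+v}\,\vartheta,\qquad
v=\frac{\nu}{\mu},\quad\vartheta=v\partial_v .
\]
In the variable $\ln v$ this is diffusion with a hyperbolic-tangent drift, which
is known to be solvable \cite{HZ}. Let $\Psi_s(v)=\EE(1+vY_s)^{-2}$. The solution
that we need is
\begin{equation}\label{F}
F_s=\Psi_s(v)-\Psi_s(1/v)=\EE\,\Omega(v,Y_s),\qquad
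\Omega=\frac{1-v^2Y}{(1+vY)^2}.
\end{equation}
Indeed $\vartheta\Omega=(1+v)\vartheta\Psi_0(vY)$, and both $\cC\Omega$ and
$\mathcal{D}\Omega$ equal $4[\vartheta+(1+v)\vartheta^2]\Psi_0(vY)$. Thus
$\partial_sF=\cC F$, with $F_0=(N-2n)/(N+1)$.

For $N\to\infty$ at fixed $n$ the generator $\cL$ becomes $\cL_\infty$, with
rates $(n+1)(n+2)$, and $\cC$ becomes
$\cC_\infty=4\partial_\nu\nu^2\partial_\nu$. Let $G>0$ be an independent variable
with density $Ge^{-G}$, put $p=GY_s/N$, and define
\begin{equation}
\begin{gathered}
F^\infty_s=\Psi_s(\nu/N)=\EE\,e^{-p\nu},\qquad W_s=\EE\,\omega_p(n),\\
\omega_p(n)=\frac{1}{1+p/2}\Big(\frac{2-p}{2+p}\Big)^n .
\end{gathered}
\end{equation}
Clearly $\partial_sF^\infty=\cC_\infty F^\infty$. Differentiation gives
$(2p\partial_p+1)\omega_p(n)=(n+1)\omega_p(n+1)-n\,\omega_p(n-1)$. Applying this
twice, with $\mathcal{D}=(2p\partial_p+1)^2-1$, we find
$\partial_sW=\cL_\infty W$.

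\subsection{Matching and error estimate}

The matched function is $\tilde g=F+\eta$, where $\eta=W-F^\infty$. Its residual
is
\begin{equation}\label{resid}
\mathcal{R}\equiv(\cL-\partial_s)\tilde g
=(\cL-\cC)F-(\cL_\infty-\cC_\infty)F^\infty+(\cL-\cL_\infty)\eta .
\end{equation}
We bound its time integral, using the notation $[g]=\int_0^\infty|g_s|\,ds$. The
Green function of a Brownian motion with drift $4$ is at most $\frac14$, so
$[\EE\,g(Y_s)]\le\frac14\int|g(Y)|\,dY/Y$. This gives $[\vartheta^k\Psi]\le C$ for
$1\le k\le4$. Since $\Psi_s(1/v)=v\,\EE\{vY_s(1+vY_s)^{-2}\}$, it also gives
$[\vartheta^k\Psi(1/v)]\le Cv$ for $k\le3$. For $k=1,2,3$ it follows that
\begin{equation}\label{sizes}
\begin{gathered}
{}[\partial_\nu^kF]\le C\ell^{-k},\qquad [\partial_\nu^kF^\infty]\le C\nu^{-k},\\
{}[\partial_\nu^k(F-F^\infty)]\le C\nu^{1-k}/N\qquad(n\le N/2+2).
\end{gathered}
\end{equation}
For the last bound write
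$\Psi(\nu/\mu)-\Psi(\nu/N)=\int_0^{\ln(N/\mu)}(\vartheta\Psi)(e^a\nu/N)\,da$, and
note that $\ln(N/\mu)=O(\nu/N)$.

To estimate $\eta$, extend $\omega_p$ from even $n$ to real $\nu\ge\frac12$ by
\[
\omega_p=|1-p^2/4|^{-1/2}e^{-\bar p\nu},\qquad
\bar p=\ln\Big|\frac{2+p}{2-p}\Big| .
\]
Let $0\le k\le3$. For $p\le1$ we have $p\le\bar p\le p+Cp^3$, so
$|\partial_\nu^k(\omega_p-e^{-p\nu})|\le Cp^{k+2}(1+p\nu)e^{-p\nu}$. For
$1\le p\le4$ we have $|\partial_\nu^k\omega_p|\le C\bar p^{\,k}3^{-\nu}$, and
$\bar p^{\,k}$ is integrable. For $p\ge4$ we have
$|\partial_\nu^k\omega_p|\le Cp^{-1-k}e^{-4\nu/p}$. The contribution of
$e^{-p\nu}$ from $p\ge1$ is exponentially small in $\nu$. Integration with $dp/p$
gives
\begin{equation}\label{eta}
[\partial_\nu^k\eta]\le C\nu^{-1-k}.
\end{equation}

By Taylor's formula, a difference operator of the form (\ref{chain}) with upward
and downward rates $a_\pm$ equals
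$2(a_+-a_-)\partial_\nu+2(a_++a_-)\partial_\nu^2$, plus $O(|a_\pm|)$ times local
averages of the third derivative. The rates of $\cL_\infty$ are
$(\nu\pm1)^2-\frac14$, and those of $\cL$ carry the extra factor
$\{(\mu\mp1)^2-\frac14\}/N^2$. The resulting coefficients are bounded by $C$ times
the entries of the following table.
\[
\begin{array}{l|ccc}
 &\ \partial_\nu\ &\ \partial_\nu^2\ &\ \partial_\nu^3\ \\ \hline
\cL-\cC & 1&\ell&\ell^2\\
\cL_\infty-\cC_\infty & 1&\nu&\nu^2\\
(\cL-\cC)-(\cL_\infty-\cC_\infty)\ &\ \nu/N\ &\ \nu^2/N\ &\ \nu^3/N\\
\cL-\cL_\infty & \nu^2/N&\nu^3/N&\nu^3/N
\end{array}
\]
By \Eq{eta} the last term of \Eq{resid} contributes $O(1/N)$ to $[\mathcal{R}]$.
For $n>N/2$ the first two terms contribute $O(1/\mu)$, by \Eq{sizes}. For
$n\le N/2$ we write $F=(F-F^\infty)+F^\infty$, and use the first and third rows of
the table, to get $O(1/N)$. Hence $[\mathcal{R}(n)]\le C/\mu$ for all $n$.

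Let $\pi_n(s)$ be the probabilities of the chain (\ref{chain}) started at $n=0$.
The differences $\delta_n=\pi_n-\pi_{n+2}$ obey
$\partial_s\delta_n=a_{n-2}\delta_{n-2}-2a_n\delta_n+a_{n+2}\delta_{n+2}$, so they
remain non-negative. Thus $\pi_n$ decreases with $n$, and $\pi_n\le2/(n+2)$.
Initially $\tilde g_0=g_0+O(1/N)$, because $|\omega_p-e^{-p\nu}|\le Cp^2$.
Duhamel's formula now gives, for all $s$,
\[
|g_s(0)-\tilde g_s(0)|\le\frac CN+\sum_n\frac{2}{n+2}\,[\mathcal{R}(n)]
\le C\,\frac{\ln N}{N}.
\]
At $n=0$ we have $F-F^\infty=O(1/N)$, since $|\vartheta\Psi_s|\le C$ and
$\Psi_s(1/v)\le v/4$. So $\tilde g_s(0)$ may be replaced by $W_s(0)$, which is
\begin{equation}\label{Sigma}
\begin{aligned}
\Sigma_N(s)&=\EE\Big(1+\frac{G}{2N}\,e^{4s+\sqrt{8s}\,Z}\Big)^{-1}\\
&=\sqrt{\frac N2}\ {\rm Re}\int_0^\infty
\frac{\Gamma\big(\frac{3-ik}{2}\big)\,(2N)^{ik/2}}{\cosh(\pi k/2)}\,
e^{-(1+k^2)s}\,dk .
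\end{aligned}
\end{equation}
The second form follows from
$(1+a)^{-1}=\frac14\int_{\mathbb{R}}a^{-(1+ik)/2}\,dk/\cosh(\pi k/2)$ and the
moments of $G$ and $Y_s$.

For $s\le A\ln N$ we combine this with \Eq{adiab}. For $s\ge A\ln N$, with $A$
large enough, both $S$ and $\Sigma_N$ are $O(1/N)$, by \Eq{gap} and the bound
$\Sigma_N\le C\sqrt Ne^{-s}$. Restoring $w$ we obtain the third result.

{\em For all $N\ge2$ and $D\ge w$, with a constant $C$ that depends only on $u$,}
\begin{equation}\label{res3}
\sup_{t\ge0}\big|S(t)-\Sigma_N(D_wt)\big|\le C\Big(\frac1N+\frac wD\Big)\ln N .
\end{equation}

\subsection{Comparison with the Gaussian theory}

At fixed $s$ and large $N$ one has
$\Sigma_N(0)-\Sigma_N(s)\simeq(e^{8s}-1)/N$, in agreement with \Eq{old}. To see
where the agreement ends, take $D_wt=a\ln N$ and $D\ge Nw$. The depletion
$1-\Sigma_N$ is within constant factors of $\EE\min(1,Y_s/N)$. Evaluating this
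Gaussian integral, and using \Eq{res3}, we get
\begin{equation}
1-S=N^{-\kappa(a)+o(1)},\qquad
\kappa(a)=\begin{cases}
1-8a,& 0<a\le\frac1{12},\\[1mm]
(1-4a)^2/(16a),\quad&\frac1{12}\le a\le\frac14 .
\end{cases}
\end{equation}
\Eq{old} therefore has the correct exponent up to $D_wt=\frac1{12}\ln N$ and not
beyond. At that time the rare realizations that dominate the mean spreading reach
the size of the sphere. At $D_wt=\frac18\ln N$, where \Eq{old} has fallen to
about $1/e$, the true depletion is only $N^{-1/8+o(1)}$. The coherence is lost at
$D_wt\simeq\frac14\ln N$. This agrees with \Eq{res2}, since
$\lambda\simeq\sigma^2\simeq2D_w$ for strong noise.

\section{Summary}
\label{sec:summary}

We have followed the randomly driven dimer through the complete loss of its
one-particle coherence. Under erratic driving of any intensity the loss is
abrupt, and takes place when the linear squeezing parameter first reaches
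$\frac12\ln N$. The smooth decay under noisy driving is asymptotically the
survival probability of this first-passage time, namely an error function. In the
quantum Zeno regime \Eq{Sigma} gives the coherence at all times, and the lifetime
$(\ln N)/(4D_w)$ is twice the one extrapolated from the Gaussian theory.

Equations~(\ref{res1}) and (\ref{res2}) are limit statements without a rate of
convergence, and \Eq{res1} covers times up to an arbitrary multiple of $\ln N$.
We have not evaluated the constant in \Eq{res3}. The Kapitza stabilization by
periodic driving, which is also discussed in \cite{KVC2}, is not addressed here.

\end{document}
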